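\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\textbf{Production-Inventory games: a short proof of total
balancedness without duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a production-inventory game the members of a coalition meet their
demands over a finite horizon at the lowest production, holding and
backlogging costs available to any of them. Guardiola, Meca and Puerto
showed through linear programming duality that these games are totally
balanced, and then built a population monotonic allocation scheme from
an explicit solution of the dual problem. We obtain both results at
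once from one observation: every plan for a sum of demands is a sum of
plans for the separate demands. Its proof takes a few lines and needs
neither a dual problem nor any knowledge of the optimal plans. The
characteristic function, the uniqueness of the Owen point and the
criterion for a one-point core follow quickly.
\medskip

\noindent \textit{JEL classification:} C71

\noindent \textit{AMS Subject classification:} 91A12, 90B05

\noindent \textit{Key words:} Production-inventory games, Total
balancedness, Population monotonic allocation schemes, Owen point.
\end{abstract}

\section{Introduction}

Firms that make and store the same good can save money by opening their
plants and warehouses to one another. Such an agreement lasts only if
the joint bill can be divided so that no group of firms does better on
its own. Centralized inventories have been studied by Eppen (1979),
Hartman et al.\ (2000), Meca et al.\ (2004) and van den Heuvel et al.\
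(2007), among others; Borm et al.\ (2001) survey the wider field of
operations research games.

Guardiola et al.\ (2009) posed this question for a finite horizon with
backlogging, and called the resulting games production-inventory games
(PI-games). Their main theorem is that PI-games are totally balanced.
The proof follows Owen (1975): demands are priced at an optimal dual
solution, and strong duality ensures that the payments cover the cost.
They also solve the dual explicitly and show, in three cases, that their
solution dominates every feasible one. From this they deduce that all
optimal dual solutions give the same allocation, the Owen point, and
that it extends to a population monotonic allocation scheme (pmas).
Guardiola et al.\ (2008, 2020) build on these results, and duality is
also the tool in the general conic framework of
Mart\'{\i}nez-Ant\'{o}n and Puerto (2026).

In this paper we charge each firm \emph{what it would cost to meet its
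own demand alone at the unit costs of the coalition}. These charges
plainly do not rise when the coalition grows. The only thing to prove is
that they add up to the cost of the coalition, and for this it suffices
to split a joint plan into individual ones. We do so by shrinking the
joint plan as far as possible while it still covers the demand of one
firm. The only outside fact used is that a continuous function has a
minimum on a nonempty compact set. In particular we need no duality
theorem, Bondareva--Shapley theorem, total unimodularity or
decomposition of flows, and we never solve the optimization problem.

The closest earlier argument is a remark after Theorem 5.2 of Guardiola
et al.\ (2009), which suggests obtaining a pmas by adding games with a
single positive demand. That remark takes for granted that the optimal
cost is additive in the demand, which is the step proved here.
Ba\"{\i}ou et al.\ (2022) use a similar decomposition in a model where
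it is immediate, because no constraint links different markets.
Additivity itself is classical. It is a case of the nonsubstitution
theorem for Leontief systems (Samuelson, 1951; Dantzig, 1955; McKenzie,
1957; see Veinott, 1969, for inventory models as Leontief systems), and
the splitting of plans can also be deduced from the decomposition of a
flow into paths and cycles (Ford and Fulkerson, 1962). The device of
passing to a minimal solution of a system of inequalities is familiar
from least-element theory (Cottle and Veinott, 1972; Tamir, 1974). We
invoke none of these results. Our contribution is the proof obtained by
applying this device to PI-games; the statements about these games are
due to Guardiola et al.\ (2009).

Section \ref{preli} fixes the terminology. Section \ref{PI} describes
the problem and proves the splitting lemma, and Section \ref{PIG}
deduces the main theorem. Lemma \ref{split} and Theorem \ref{main} are
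the whole proof. The rest of Section \ref{PIG} and Section \ref{OP}
recover the characteristic function and the results on the Owen point,
and Section \ref{COR} comments on the scope of the argument.

\section{\label{preli}Preliminaries}

A cost game $(N,c)$ consists of a set of players $N=\{1,\ldots,n\}$ and
a cost $c(S)\in\mathbb{R}$ for each $S\subseteq N$, with
$c(\varnothing)=0$. We write $u(R)=\sum_{i\in R}u_i$. For nonempty
$S\subseteq N$, the core of the subgame on $S$ is
\[
Core(S,c)=\{u\in\mathbb{R}^S:\ u(S)=c(S),\ u(R)\le c(R)
\text{ for all }R\subseteq S\}.
\]
The game is \emph{totally balanced} if all these sets are nonempty
(Shapley and Shubik, 1969). A \emph{pmas} (Sprumont, 1990) is a family
of vectors $u^S\in\mathbb{R}^S$, one for each nonempty $S\subseteq N$,
such that $u^S(S)=c(S)$ and $u_i^S\le u_i^R$ whenever
$i\in R\subseteq S$.

Vectors are compared coordinate by coordinate, a prime denotes
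transposition, and $\mathbf{1}_t$ is the $t$-th unit vector.

\section{\label{PI}Production-Inventory problems}

A demand $d=(d_1,\ldots,d_T)\ge0$ has to be met over $T$ periods. A
\emph{plan} is a nonnegative vector
\[
x=(q_1,\ldots,q_T,\ I_1,\ldots,I_{T-1},\ E_1,\ldots,E_{T-1}),
\]
where $q_t$ is the amount produced in period $t$, and $I_t$ and $E_t$
are the inventory and the backlog at its end. We put
$I_0=E_0=I_T=E_T=0$. The corresponding unit costs form the nonnegative
vector
\[
w=(p_1,\ldots,p_T,\ h_1,\ldots,h_{T-1},\ b_1,\ldots,b_{T-1}).
\]
The balance equations $I_t-E_t=I_{t-1}-E_{t-1}+q_t-d_t$ can be written
as $Ax=d$, where
\begin{equation}\label{supply}
(Ax)_t=q_t+I_{t-1}+E_t-I_t-E_{t-1},\qquad t=1,\ldots,T,
\end{equation}
is the \emph{net supply} in period $t$. Observe that \emph{each variable
has a plus sign in only one period}.

The feasible set and the optimal value of the production-inventory
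problem are
\[
X(d)=\{x\ge0:\ Ax=d\},\qquad v(w,d)=\inf\{w'x:\ x\in X(d)\}.
\]
The value is finite, because costs are nonnegative and $q=d$, $I=E=0$ is
feasible. It is nondecreasing in $w$, because plans are nonnegative.

\begin{lemma}\label{split}
For all demands $d,e\ge0$ we have $X(d+e)=X(d)+X(e)$, and therefore
$v(w,d+e)=v(w,d)+v(w,e)$.
\end{lemma}

\begin{proof}
Clearly $X(d)+X(e)\subseteq X(d+e)$. Conversely, let $x\in X(d+e)$. The
set
\[
K=\{z:\ 0\le z\le x,\ Az\ge d\}
\]
is compact and contains $x$. Choose $z\in K$ with the least sum of
coordinates. Suppose that $(Az)_t>d_t$ for some $t$. Since $d_t\ge0$,
some variable with a plus sign in period $t$ is positive in $z$.
Lowering it slightly keeps $(Az)_t\ge d_t$ and does not reduce the net
supply of any other period. This gives a point of $K$ with a smaller
sum, a contradiction. Hence $z\in X(d)$ and $x-z\in X(e)$. The second
assertion follows because the cost $w'x$ is linear in $x$.
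\end{proof}

\section{\label{PIG}Production-Inventory games}

In a \emph{PI-situation} each player $i\in N$ has a demand $d^i\ge0$ and
a vector of unit costs $w^i\ge0$ over a common horizon. A nonempty
coalition $S$ has demand $d^S=\sum_{i\in S}d^i$. Its cost vector $w^S$,
with entries $p_t^S,h_t^S,b_t^S$, is the coordinatewise minimum of the
vectors $w^i$, $i\in S$. The associated \emph{PI-game} is
\[
c(S)=v(w^S,d^S).
\]
This is the definition of Guardiola et al.\ (2009). They state their
theorems for integer demands, an assumption that we do not need.

\begin{theorem}\label{main}
Every PI-game is totally balanced. Moreover, the vectors $u^S$ given by
$u_i^S=v(w^S,d^i)$, $i\in S$, form a pmas.
\end{theorem}

\begin{proof}
Let $\varnothing\ne R\subseteq S$. Then $w^S\le w^R$, so
$u_i^S\le u_i^R$ for all $i\in R$. Together with Lemma \ref{split} this
gives
\[
u^S(R)\le u^R(R)=\sum_{i\in R}v(w^R,d^i)=v(w^R,d^R)=c(R),
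\]
with equality when $R=S$. Thus $u^S\in Core(S,c)$ for every $S$, and
these vectors form a pmas.
\end{proof}

The same proof applies when demands and plans are required to be
integer. In Lemma \ref{split} one chooses $z$ among the integer points
of $K$ and lowers the variable by one unit.

Although it was not needed above, the characteristic function is now
easy to compute. Let $y_t^*(S)=v(w^S,\mathbf{1}_t)$ be the cost to $S$
of one unit due in period $t$. By scaling plans,
$v(w,\lambda d)=\lambda v(w,d)$ for $\lambda>0$, and $v(w,0)=0$. Hence
Lemma \ref{split} yields
\begin{equation}\label{linear}
v(w^S,d)=\sum_{t=1}^T y_t^*(S)\,d_t\qquad\text{for all }d\ge0.
\end{equation}

\begin{proposition}\label{formula}
For every nonempty $S\subseteq N$ we have
$c(S)=\sum_t y_t^*(S)\,d_t^S$ and $y_t^*(S)=\min_{1\le k\le T}a_{kt}$,
where
\[
a_{kt}=p_k^S+\sum_{k\le r<t}h_r^S+\sum_{t\le r<k}b_r^S .
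\]
If $d^S$ is integer, then $c(S)$ is attained by an integer plan.
\end{proposition}

\begin{proof}
The first formula is a case of (\ref{linear}). Producing one unit in
period $k$, and holding or backlogging it between $k$ and $t$, is an
integer plan in $X(\mathbf{1}_t)$ of cost $a_{kt}$. Conversely, let
$x\in X(\mathbf{1}_t)$. Adding all the balance equations gives
$\sum_kq_k=1$. Adding the first $r$ of them gives
$I_r\ge\sum_{k\le r}q_k$ if $r<t$, and $E_r\ge\sum_{k>r}q_k$ if
$r\ge t$. So $x$ costs at least $\sum_kq_ka_{kt}\ge\min_ka_{kt}$.
Finally, if $d^S$ is integer, take $d_t^S$ copies of a cheapest of the
above one-unit plans for each $t$. Their sum is an integer plan in
$X(d^S)$ of cost $c(S)$.
\end{proof}

\begin{example}
Take two periods and two players with the following data:
\[
\begin{array}{|c||c|c||c|c||c||c||c|}
\hline
S & d_1^S & d_2^S & p_1^S & p_2^S & h_1^S & b_1^S & c(S)\\ \hline
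\{1\} & 2 & 1 & 1 & 6 & 4 & 5 & 7\\ \hline
\{2\} & 1 & 3 & 5 & 4 & 1 & 3 & 17\\ \hline
\{1,2\} & 3 & 4 & 1 & 4 & 1 & 3 & 11\\ \hline
\end{array}
\]
The optimal joint plan is $(q_1,q_2,I_1,E_1)=(7,0,4,0)$. Shrinking it as
far as the demand of player 1 allows gives $(3,0,1,0)$, and the
remainder $(4,0,3,0)$ is a plan for player 2. At the joint unit costs
these plans cost $4$ and $7$, and $u^N=(4,7)$.
\end{example}

\section{\label{OP}Owen point}

We now check that $u^N$ is the allocation proposed by Guardiola et al.\
(2009). The dual problem enters here only because their definition
refers to it. For the grand coalition, this problem is to maximize
$y'd^N$ subject to $A'y\le w^N$, that is,
\[
y_t\le p_t^N\quad(1\le t\le T),\qquad
-b_t^N\le y_{t+1}-y_t\le h_t^N\quad(1\le t<T).
\]
The \emph{Owen set} consists of the vectors $(y'd^i)_{i\in N}$ with $y$
optimal.

\begin{theorem}\label{owen}
The Owen set of a PI-situation has the single element $o=u^N$. In
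particular, the Owen point $o$ is reached through a pmas.
\end{theorem}

\begin{proof}
Write $y^*=y^*(N)$. Producing in period $t$ shows that
$y_t^*\le p_t^N$. Raising $I_t$ by one turns a plan for $\mathbf{1}_t$
into a plan for $\mathbf{1}_{t+1}$, and raising $E_t$ by one does the
reverse. Hence $y_{t+1}^*\le y_t^*+h_t^N$ and
$y_t^*\le y_{t+1}^*+b_t^N$, so $y^*$ is feasible.

For any feasible $y$ and any $x\in X(d^i)$ we have
$y'd^i=y'Ax\le(w^N)'x$. Thus $y'd^i\le u_i^N$ for every $i$, and by
(\ref{linear}) $y^*$ attains all these bounds. Since the objective is
$\sum_iy'd^i$, a feasible $y$ is optimal exactly when it attains them
all.
\end{proof}

Let $n\ge2$. Guardiola et al.\ (2009) call player $j$ \emph{essential}
if $y_t^*(N)<y_t^*(N\setminus\{j\})$ in some period with
$d_t^{N\setminus\{j\}}>0$. By (\ref{linear}) and
$y^*(N)\le y^*(N\setminus\{j\})$, this is equivalent to
$o(N\setminus\{j\})<c(N\setminus\{j\})$. The first half of the next
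proof is theirs. The second half uses transfers like those that define
the Omega point of Guardiola et al.\ (2020).

\begin{theorem}
The core of a PI-game is $\{o\}$ if and only if no player is essential.
\end{theorem}

\begin{proof}
If no player is essential, every $z$ in the core satisfies
$z_j\ge c(N)-c(N\setminus\{j\})=o_j$ for all $j$. Since $z(N)=o(N)$, we
get $z=o$.

If $j$ is essential, put $z_i=u_i^{N\setminus\{j\}}\ge o_i$ for $i\ne j$
and $z_j=c(N)-c(N\setminus\{j\})<o_j$. Then $z(N)=c(N)$. If $j\notin R$,
Theorem \ref{main} gives $z(R)\le c(R)$. If $j\in R$, then
\[
z(R)=c(N)-z(N\setminus R)\le c(N)-o(N\setminus R)=o(R)\le c(R).
\]
So $z$ is a core allocation different from $o$.
\end{proof}

\section{\label{COR}Concluding Remarks}

Total balancedness and population monotonicity of PI-games come from two
facts: unit costs do not rise as a coalition grows, and joint plans
split into individual ones. The proof of the second fact uses only the
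signs in (\ref{supply}). Hence Lemma \ref{split} and Theorem \ref{main}
hold, with real-valued plans and the same proofs, for any matrix $A$
with at most one positive entry in each column, provided that every
$X(d^i)$ is nonempty. This covers, for example, proportional spoilage,
shipments between several sites, and assembly from components. The
argument does rely on linear costs and on the absence of capacities, so
it does not address set-up costs or capacitated production.

\begin{thebibliography}{99}

\bibitem{BOS22} Ba\"{\i}ou, M., Oriolo, G., Stauffer, G., 2022. On the
nucleolus of a class of linear production games. arXiv:2211.04105.

\bibitem{BHH01} Borm, P., Hamers, H., Hendrickx, R., 2001. Operations
research games: a survey. TOP 9, 139--216.

\bibitem{CV72} Cottle, R.W., Veinott, A.F., Jr., 1972. Polyhedral sets
having a least element. Math. Programming 3, 238--249.

\bibitem{D55} Dantzig, G.B., 1955. Optimal solution of a dynamic
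Leontief model with substitution. Econometrica 23, 295--302.

\bibitem{E79} Eppen, G.D., 1979. Effects of centralization on expected
costs in a multi-location newsboy problem. Manage. Sci. 25, 498--501.

\bibitem{FF62} Ford, L.R., Jr., Fulkerson, D.R., 1962. Flows in
Networks. Princeton University Press.

\bibitem{GMP08} Guardiola, L.A., Meca, A., Puerto, J., 2008.
Production-inventory games and PMAS-games: characterizations of the Owen
point. Math. Soc. Sci. 56, 96--108.

\bibitem{GMP09} Guardiola, L.A., Meca, A., Puerto, J., 2009.
Production-inventory games: a new class of totally balanced
combinatorial optimization games. Games Econ. Behav. 65, 205--219.
Posted on arXiv in February 2024; we follow the numbering of that
version.

\bibitem{GMP20} Guardiola, L.A., Meca, A., Puerto, J., 2020. Quid Pro
Quo allocations in Production-Inventory games. arXiv:2002.00953.

\bibitem{HDS00} Hartman, B.C., Dror, M., Shaked, M., 2000. Cores of
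inventory centralization games. Games Econ. Behav. 31, 26--49.

\bibitem{MP26} Mart\'{\i}nez-Ant\'{o}n, M., Puerto, J., 2026.
Cooperation in conic programming with applications to control,
production, and portfolio. arXiv:2607.04499.

\bibitem{M57} McKenzie, L., 1957. An elementary analysis of the Leontief
system. Econometrica 25, 456--462.

\bibitem{MTGB04} Meca, A., Timmer, J., Garc\'{\i}a-Jurado, I., Borm, P.,
2004. Inventory games. European J. Oper. Res. 156, 127--139.

\bibitem{O75} Owen, G., 1975. On the core of linear production games.
Math. Programming 9, 358--370.

\bibitem{S51} Samuelson, P.A., 1951. Abstract of a theorem concerning
substitutability in open Leontief models. In: Koopmans, T.C. (ed.),
Activity Analysis of Production and Allocation. Wiley, New York.

\bibitem{SS69} Shapley, L.S., Shubik, M., 1969. On market games. J.
Econ. Theory 1, 9--25.

\bibitem{S90} Sprumont, Y., 1990. Population monotonic allocation
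schemes for cooperative games with transferable utility. Games Econ.
Behav. 2, 378--394.

\bibitem{T74} Tamir, A., 1974. Minimality and complementarity properties
associated with Z-functions and M-functions. Math. Programming 7,
17--31.

\bibitem{HBH07} van den Heuvel, W., Borm, P., Hamers, H., 2007. Economic
lot-sizing games. European J. Oper. Res. 176, 1117--1130.

\bibitem{V69} Veinott, A.F., Jr., 1969. Minimum concave-cost solution of
Leontief substitution models of multi-facility inventory systems. Oper.
Res. 17, 262--291.

\end{thebibliography}
\end{document}
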